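# Comparing Search Technologies for Adoption from Foster Care: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Child welfare agencies can investigate prospective adoptive families all at once (*family-driven search*) or one at a time (*caseworker-driven search*). Dierks, Olberg, Seuken, Slaugh, and Ünver showed that a family-driven equilibrium is never a Pareto improvement over a caseworker-driven one, while in some instances every caseworker-driven equilibrium improves on every family-driven one. We give a short, self-contained proof of this theorem. After charging search costs to successful matches, we run both equilibria on the same random draw and compare a single time step. The argument needs neither formulas for match probabilities nor a characterization of best responses in family-driven search.

*Subject classifications:* Child welfare; Adoption; Search and matching.

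## 1. Introduction

About 70,000 children in U.S. foster care were waiting for adoption in September 2024 (see Dierks et al. 2021). Finding a family for a child requires investigations that are costly for both sides. In *family-driven search*, the child is announced and the interested candidates are investigated together. In *caseworker-driven search*, the caseworker takes them in turn and stops at the first suitable one. If behavior is held fixed, the second approach is cheaper. However, costs also determine whom people are willing to consider, and cheaper search can leave some of them worse off.

Dierks et al. (2021) model both approaches as games. Their main theorem says that the equilibrium comparison is nevertheless asymmetric: caseworker-driven search can Pareto dominate family-driven search, but the reverse cannot happen.

We prove this theorem in its full generality by a simpler route. In Section 3, we express every agent's utility through a payoff that depends only on the match formed in one time step. In Section 4, we obtain the two equilibrium properties we need by removing or adding a single pair. In Section 5, we compare the two equilibria draw by draw, which handles children and families in one argument. Complete proofs are in Appendix A and rely on no outside results.

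## 2. Related Literature

Our treatment of search costs comes from the literature on sequential search. The net value defined in Section 3.2 is the reservation value of Weitzman (1979) for an investigation with two outcomes. Replacing inspection costs by a deduction from the value of the selected option is the device of Kleinberg et al. (2016, Lemma 1), who build on Weber (1992). Bowers and Waggoner (2024) study inspection costs of this kind in two-sided matching. Evaluating a change of strategy at fixed continuation values is the policy improvement step of Howard (1960).

Reservation utilities in two-sided search, and their connection to stable matchings, appear in Adachi (2003). Our final step is modeled on the standard argument that stable matchings are Pareto efficient under strict preferences (see Roth and Sotomayor 1990).

The closest work is Dierks et al. (2021), which contains the only earlier proof we know. That proof derives four balance equations and characterizes best responses as threshold strategies for both sides under both technologies. It then establishes two comparison lemmas, and finally distinguishes whether a child or a family gains from family-driven search. The family case requires a further deviation in which a child exchanges one family for another.

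We keep three of their ingredients and prove each directly:

- Our Lemma 2 is the part of their threshold characterization that the theorem needs.
- The inclusion (3) below is the contrapositive of their Lemma 1.
- Our instance is a numerical version of theirs.

What is new is the comparison on a common draw. It replaces their Lemma 2, the separate treatment of a gaining child and a gaining family, and the exchange argument. Our proof also dispenses with their family-driven threshold strategies, in which each agent's acceptance rule depends on the competition for each child.

## 3. Preliminaries

We first restate the model of Dierks et al. (2021) and then rewrite its utilities.

### 3.1. Model

There are finite sets $C$ of child types and $F$ of family types, both called *agents*. Agent $i$ has a value $v_i(j)\in\mathbb R$ for each agent $j$ on the other side, with no ties. Agent $i$ also has a search cost $\kappa_i\ge 0$ and a discount factor $\delta_i\in[0,1)$. The original model takes costs and discount factors to be common within each side, but we do not need this.

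Time is discrete. In each time step, one uniformly chosen child is *active*, each family is active with probability $\lambda\in(0,1]$, and each child-family pair is *suitable* with probability $p\in(0,1)$. All of these draws are independent, also across time steps. Matched agents leave and are replaced by agents of the same type. A family is *available* if it is active and suitable for the active child.

A strategy specifies, once and for all, the agents on the other side in whom an agent is *interested*. Under a strategy profile $s$, two agents are *partners* if each is interested in the other. Let $M(s)$ denote the set of pairs of partners. Investigating a pair reveals whether it is suitable and costs each member $i$ the amount $\kappa_i$.

**Family-driven Search (FS):** All active partners of the active child are investigated. The child is matched with the most preferred suitable one, if there is one.

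**Caseworker-driven Search (CS):** The active partners of the active child are investigated in the child's order of preference. The search ends with a match as soon as a suitable one is found.

The two technologies thus share one matching rule: *the active child is matched with its most preferred available partner, if it has any.*

### 3.2. Utilities

Agent $i$'s utility $u_i(s)$ is the expected discounted match value minus the expected discounted search costs. Only time steps in which $i$ is active are discounted, and never matching has value $0$. Let $\mathbb E_i$ and $\mathbb P_i$ refer to one time step, conditional on $i$ being active, and let $N_i$ count the investigations involving $i$ in that step. By stationarity,

$$
u_i(s)=\sum_j \mathbb P_i(i\text{ is matched with }j)\,v_i(j)+\mathbb P_i(i\text{ is unmatched})\,\delta_i u_i(s)-\kappa_i\,\mathbb E_i N_i. \tag{1}
$$

Writing out these probabilities gives the balance equations of Dierks et al. (2021). We add a superscript $FS$ or $CS$ when the technology needs to be specified.

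Call an investigation of $(c,f)$ *wasted* if $c$ has an available partner that it prefers to $f$. Let $w_i(s)\ge0$ be $\kappa_i$ times the expected number of $i$'s wasted investigations in an active time step. In CS, $w_i(s)=0$.

Define the *net value* $a_i(j)=v_i(j)-\kappa_i/p$. For a continuation value $z\in\mathbb R$, define $i$'s *payoff* in an active time step by

$$
X_i(s,z)=
\begin{cases}
a_i(j) & \text{if } i \text{ is matched with } j,\\
\delta_i z & \text{if } i \text{ is unmatched.}
\end{cases}
$$

This random variable is the same under both technologies.

**Lemma 1.** *Under either technology, for every profile $s$, agent $i$, and $z\in\mathbb R$, the numbers*

$$
u_i(s)-z\qquad\text{and}\qquad \mathbb E_iX_i(s,z)-w_i(s)-z
$$

*have the same sign (positive, zero, or negative).*

The proof is in Appendix A.1. Intuitively, an investigation that is not wasted produces a match with probability $p$, so such investigations cost $\kappa_i/p$ per match.

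## 4. Equilibria

Dierks et al. (2021) impose the following *tie-breaking assumption*. Agent $i$ is interested in $j$ if having $j$ as a partner would weakly increase $i$'s utility, and is not interested otherwise. This applies whether or not $j$ is interested in $i$. An *FSE* or a *CSE* is a pure-strategy Nash equilibrium of FS or CS, respectively, that satisfies this assumption.

**Lemma 2.**

*(a) Let $s$ be a Nash equilibrium of either technology. If $i$ and $j$ are partners under $s$, then $a_i(j)\ge\delta_i u_i(s)$.*

*(b) Let $t$ be a CSE. If $a_c(f)\ge\delta_c u_c(t)$ and $a_f(c)\ge\delta_f u_f(t)$, then $(c,f)\in M(t)$.*

The proof is in Appendix A.2. Part (a) says that nobody keeps a partner who is worth less than waiting. Part (b) says that, in the absence of waste, two agents who are each worth at least that much to the other become partners.

## 5. Comparison of Family-driven Search and Caseworker-driven Search

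### 5.1. Pareto Comparison

One equilibrium is a *Pareto improvement* over another if it gives every agent at least as much utility and some agent strictly more. Each equilibrium is evaluated under its own technology.

**Theorem 1** (Dierks et al. 2021).

*(i) In every instance, no FSE is a Pareto improvement over any CSE.*

*(ii) There is an instance in which both kinds of equilibria exist and every CSE is a Pareto improvement over every FSE.*

The proof is in Appendix A.3. The idea behind part (i) is as follows. If nobody is worse off in the FSE, then all partners in the FSE are also partners in the CSE. On any given draw, the CSE can therefore only add a match or give the child a better family. The second possibility would make that child strictly prefer the CSE. So the CSE only adds matches, and these hurt nobody.

### 5.2. Scope of the Argument

The proof of part (i) gives slightly more than the theorem states. It does not use tie-breaking in FS, so it covers every pure-strategy Nash equilibrium of FS.

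It also does not use the particular distribution of the active agents. The active child and the set of active families may have any joint distribution, independent of suitability and drawn afresh in each time step, provided that every pair is active together with positive probability. We make no claim that equilibria exist in that generality.

## 6. Conclusion

Once search costs are charged to successful matches, the two technologies differ only by a nonnegative waste term. Their Pareto comparison then reduces to a single time step, where it follows from the rule that the child receives its most preferred available partner.

# e-Companion

## A. Proofs

### A.1. Proof of Lemma 1

Fix a pair $(c,f)\in M(s)$ that contains $i$. Let $B$ be the event that both are active and $c$ has no available partner that it prefers to $f$. Under either technology, the pair has a non-wasted investigation exactly when $B$ occurs. It is matched exactly when, in addition, it is suitable. Its suitability is independent of $B$, so it is matched with probability $p\,\mathbb P_i(B)$. Summing over $i$'s partners gives

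$$
\kappa_i\,\mathbb E_iN_i=\frac{\kappa_i}{p}\,\mathbb P_i(i\text{ is matched})+w_i(s).
$$

Equation (1) therefore says that $u_i(s)$ is a zero of $z\mapsto \mathbb E_iX_i(s,z)-w_i(s)-z$. This function is affine with slope at most $\delta_i-1<0$, which proves the claim. ∎

### A.2. Proof of Lemma 2

**(a)** It suffices to consider the partner $j$ whom $i$ values least. Put $z=u_i(s)$ and suppose that $a_i(j)<\delta_i z$. Let $s'$ be the profile in which $i$ withdraws interest in $j$.

Agent $i$'s payoff changes only on the draws where $s$ matches $i$ with $j$. These draws have positive probability, since this pair may be active and the only suitable one. On them, $s'$ leaves $i$ unmatched: a family meets only one child per time step, and a child matched with its least preferred partner has no other partner available. Hence $\mathbb E_iX_i(s',z)>\mathbb E_iX_i(s,z)$.

Moreover, $w_i(s')\le w_i(s)$, because any investigation wasted under $s'$ is also carried out and wasted under $s$. Applying Lemma 1 to $s$ and then to $s'$ gives $u_i(s')>z$, which contradicts the Nash property.

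**(b)** Suppose that $(c,f)\notin M(t)$, and let $t'$ be obtained from $t$ by making $c$ and $f$ partners. The match changes only on the draws where $t'$ matches $c$ with $f$. On those draws, $t$ leaves $f$ unmatched, and it either leaves $c$ unmatched or gives $c$ a less preferred family. By the hypothesis of (b), it follows that

$$
X_i(t',u_i(t))\ge X_i(t,u_i(t))\qquad\text{for } i\in\{c,f\}.
$$

There is no waste in CS, so Lemma 1 gives $u_i(t')\ge u_i(t)$ for both agents. By the tie-breaking assumption, each is interested in the other under $t$, a contradiction. ∎

### A.3. Proof of Theorem 1

**Part (ii).** Take one child $c$ and two families $f_1,f_2$. Let $\lambda=1$ and $p=1/2$, and let $\delta_i=0$ and $\kappa_i=2$ for all $i$. Set $v_c(f_1)=16$ and $v_c(f_2)=v_{f_1}(c)=v_{f_2}(c)=12$. Equation (1) gives the following utilities $(u_c,u_{f_1},u_{f_2})$.

| Partners of $c$ | none | $f_1$ | $f_2$ | $f_1$ and $f_2$ |
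|---|---|---|---|---|
| FS | $(0,0,0)$ | $(6,4,0)$ | $(4,0,4)$ | $(7,4,1)$ |
| CS | $(0,0,0)$ | $(6,4,0)$ | $(4,0,4)$ | $(8,4,2)$ |

In both rows, adding a pair always makes both of its members strictly better off. The tie-breaking assumption therefore forces everyone to be interested in everyone. That profile is a Nash equilibrium, since a deviation can only remove partners. It is thus the unique FSE and the unique CSE, and $(8,4,2)$ is a Pareto improvement over $(7,4,1)$.

**Part (i).** Let $s$ be an FSE and $t$ a CSE, and put $z_i=u_i^{CS}(t)$. Assume that $u_i^{FS}(s)\ge z_i$ for all $i$. We show that none of these inequalities is strict.

Run $s$ and $t$ on the same draw, and for each active agent let

$$
D_i=X_i(t,z_i)-X_i(s,z_i).
$$

Lemma 1 gives $\mathbb E_iX_i(t,z_i)=z_i$. Applying it to $s$ and using $w_i(s)\ge0$, we obtain

$$
\mathbb E_iD_i\le0\ \text{ for all } i,\quad\text{with strict inequality if } u_i^{FS}(s)>z_i. \tag{2}
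$$

If $i$ and $j$ are partners under $s$, then Lemma 2(a) gives $a_i(j)\ge\delta_iu_i^{FS}(s)\ge\delta_iz_i$, and likewise for $j$. By Lemma 2(b),

$$
M(s)\subseteq M(t). \tag{3}
$$

So the active child $c$ chooses from a weakly larger set under $t$, and every draw is of one of two kinds.

1. *Either $s$ forms no match, or $s$ and $t$ form the same match.* Then $D_i\ge0$ for every active agent, because by Lemma 2(a) a match formed by $t$ pays each member $i$ at least $\delta_iz_i$.
2. *The profiles match $c$ with different families.* Then $c$ strictly prefers the family it receives under $t$, so $D_c>0$.

In both cases $D_c\ge0$. Since $\mathbb E_cD_c\le0$ for every child by (2), draws of the second kind have probability zero. Hence $\mathbb E_iD_i\ge0$ for every agent, and (2) shows that no agent has $u_i^{FS}(s)>z_i$. ∎
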